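\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\cD{\overline{\mathbb D}{}}
\newcommand\PP{\mathcal P}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\capa{{\rm Cap}}
\newcommand\supp{{\rm supp}\,}

\title{\bf Pull-back measures and the spectral radius formula for composition operators on the Hardy space of the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} On $H^2(\D)$, the roots $[a_n(C_\Phi)]^{1/n}$ of the approximation numbers of a composition operator tend to a limit given by the capacity of the image of $\Phi$. We show that the expected analogue on $H^2(\D^d)$, $d\ge2$, is false. The sequence $[a_{n^d}(C_\Phi)]^{1/n}$ can diverge when $\|\Phi\|_\infty<1$, on the bidisk even for injective $\Phi$, and the two known bounds by Monge--Amp\`ere capacities are the only constraints on its lower and upper limits. What the capacity of a domain does give is the least possible limit among the symbols with that image. The main tool is a characterization of the pull-back measures of all bounded holomorphic maps $\D^d\to\C^d$ whose image has interior points.
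\medskip

\noindent\emph{Key-words}: analytic disk; approximation numbers; composition operator; Jensen measure; Monge--Amp\`ere capacity; polydisk; pull-back measure.
\medskip

\noindent\emph{MSC 2020} -- \emph{Primary}: 47B33 -- \emph{Secondary}: 32A35 -- 32H02 -- 32U05 -- 32U20 -- 47B06

\section{Introduction and notation}

\subsection{Introduction}

Our aim is to decide whether the ``spectral radius formula'', proved in one variable by Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{SRF}, extends to the polydisk. This will lead us to determine the pull-back measures of holomorphic maps of several variables.

For a bounded operator $T$, let $a_n(T)$ be its distance to the operators of rank $<n$. For composition operators $C_\Phi f=f\circ\Phi$ on $H^2(\D^d)$, the relevant parameters are:
\[
\beta_d^-(T)=\liminf_{n\to\infty}[a_{n^d}(T)]^{1/n},\qquad \beta_d^+(T)=\limsup_{n\to\infty}[a_{n^d}(T)]^{1/n},
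\]
written $\beta_d(T)$ when they agree. They are to be compared with:
\[
\Gamma_d(E)=\exp\Big[-2\pi\Big(\frac{d!}{\capa_d(E)}\Big)^{1/d}\Big],
\]
where $\capa_d(E)\in[0,\infty]$ is the Monge--Amp\`ere capacity of $E$ in $\D^d$.

For $d=1$ and $\Phi$ non-constant, the formula of \cite{SRF} is:
\begin{equation}\label{srf}
\beta_1(C_\Phi)=\Gamma_1\big(\Phi(\D)\big).
\end{equation}
Thus the limit exists and depends only on the image. It is $<1$ exactly when $\|\Phi\|_\infty<1$.

The study of the case $d\ge2$ began in \cite{BLQR}. In \cite{Bidisk}, which is our starting point, Li, Queff\'elec and Rodr\'{\i}guez-Piazza found a symbol with $\|\Phi\|_\infty=1$ and $\beta_2^+(C_\Phi)<1$; in \cite{Extremal} they made it touch the distinguished boundary. For $\|\Phi\|_\infty<1$, they checked the analogue of \eqref{srf} on diagonal linear maps and suggested that it might hold in general (\cite[\S6.2]{Bidisk}). From the solution by Zakharyuta and Nivoche of Kolmogorov's problem on widths, they obtained, when $\|\Phi\|_\infty<1$ and $\Phi(\D^d)$ has interior points:
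\begin{equation}\label{known}
\Gamma_d\big(\Phi(\D^d)\big)\le\beta_d^-(C_\Phi)\le\beta_d^+(C_\Phi)\le\Gamma_d\big(\overline{\Phi(\D^d)}\big)
\end{equation}
(the upper bound is \cite[Theorem~6.4]{Bidisk}, the lower one is in \cite{Pluricap}). This gives the formula when the two capacities coincide. The theorem on widths has since been reproved and extended (\cite{BN}, \cite{Finski}), but as far as we know, even the existence of $\beta_d(C_\Phi)$ has remained open for general symbols.

We prove the following, for $d\ge2$.
\begin{itemize}
\item The four numbers in \eqref{known} satisfy no other relation: they can be any non-decreasing quadruple in $(0,1)$. Moreover, all admissible values of the middle two are taken by symbols having one and the same image (Theorem~\ref{triangle}).
\item On the bidisk, the limit can fail to exist for an injective symbol with $\|\Phi\|_\infty\le1/2$ (Theorem~\ref{injective}).
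\item The formula survives in a variational form. For \emph{every} domain $U\subseteq\D^d$ (Theorem~\ref{minimum}):
\begin{equation}\label{variational}
\Gamma_d(U)=\min\big\{\beta_d^\pm(C_\Phi)\,;\ \Phi\text{ is a symbol and }\Phi(\D^d)=U\big\}.
\end{equation}
In particular, $\beta_d(C_\Phi)$ can be arbitrarily small while the image of $\Phi$ is dense in $\D^d$.
\end{itemize}

The numbers $a_n(C_\Phi)$ depend only on the pull-back measure $m_\Phi$, so the underlying question is which measures are of this form. In one variable, this problem was studied by Sundberg \cite{Sundberg}, and solved for radial measures by Bishop \cite{Bishop}. In several variables, the theorems of Poletsky \cite{Poletsky} and of Bu and Schachermayer \cite{BS} describe the \emph{weak closure} of the pull-back measures of analytic disks: it consists of the Jensen measures. That is not enough here, since $\beta_d^\pm$ is not weakly continuous. Theorem~\ref{main} gives a necessary and sufficient condition, in terms of plurisubharmonic functions only, for a measure to be \emph{equal} to $m_\Phi$. It also allows us to prescribe the image.
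\medskip

Here is the plan. Section~\ref{sec:prelim} gathers three lemmas on the order that plurisubharmonic functions induce on measures. Section~\ref{sec:pull} characterizes pull-back measures and gives examples, among them a version of Bishop's theorem in $d$ variables. Section~\ref{sec:image} treats symbols with a prescribed image. Section~\ref{sec:inj}, which does not use Sections~\ref{sec:prelim} and~\ref{sec:pull}, contains the injective example.

\subsection{Notation}

From now on, $d\ge2$. The Haar probability of any torus $\T^k$ is written $m$, and $B(z,r)$ is the open Euclidean ball. For $K\subseteq\C^d$ compact, we put $K^r=K+\overline B(0,r)$. We write $\nu(u)$ for $\int u\,d\nu$, and measures carry the weak topology.

A bounded holomorphic map $\Phi\colon\D^k\to\C^d$ has radial limits $\Phi^*$ almost everywhere. Its \emph{pull-back measure} $m_\Phi$ is the image of $m$ under $\Phi^*$, and $\|\Phi\|_\infty$ is the largest of the sup-norms of its components. Following \cite{Bidisk}, we call $\Phi\colon\D^d\to\C^d$ \emph{truly $d$-dimensional} when its image has interior points, i.e.\ when $\det\Phi'\not\equiv0$. A \emph{symbol} is a holomorphic self-map of $\D^d$ for which $C_\Phi$ is bounded on $H^2(\D^d)$.

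Let $\PP(K)$ be the set of real functions that are continuous and plurisubharmonic (psh) in some neighborhood of $K$. For probability measures $\nu,\nu'$ carried by $K$, we write:
\[
\nu\prec_K\nu'\quad\text{if}\quad\nu(u)\le\nu'(u)\text{ for all }u\in\PP(K).
\]
This persists when $K$ is enlarged. By regularization, the inequality then holds for all psh functions near $K$. For $U$ open, ``$\nu\prec\nu'$ in $U$'' means that $\nu\prec_K\nu'$ for some compact $K\subseteq U$.

We fix a smooth radial probability density $\rho$ on $\C^d$, positive on $B(0,1)$ and zero elsewhere. Then $\rho_\eps$ is the measure with density $\eps^{-2d}\rho(\cdot/\eps)$, $\rho_0$ is the Dirac mass $\delta_0$, and $u_\eps=u*\rho_\eps$. Note that $(\nu*\rho_\eps)(u)=\nu(u_\eps)$.

\section{Preliminary results on plurisubharmonic functions}\label{sec:prelim}

Let $u\in\PP(K^\eps)$. Then $u_\eps\in\PP(K)$. For $z\in K$, the number $u_s(z)$ is an average of means of subharmonic functions over circles, so it is a non-decreasing convex function of $\log s$, for $0<s\le\eps$.

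For $0\le\eta<\eps$, Jensen's formula in $\mathbb R^{2d}$ gives $u_\eps-u_\eta=\omega*\Delta u$ on $K$. The kernel $\omega\ge0$ vanishes outside $B(0,\eps)$, has a positive lower bound on each smaller concentric ball, and has integral ${\rm O}(\eps^2)$. Hence, if $K$ is the support of a probability measure $\kappa$, and $0<r<\eps$:
\begin{equation}\label{below}
\kappa(u_\eps-u_\eta)\ge c\,\Delta u(K^r),
\end{equation}
with $c>0$ independent of $u$. If $\kappa$ has a bounded density, we also have:
\begin{equation}\label{above}
\kappa(u_\eps-u)\le C\eps^2\,\Delta u(K^\eps),
\end{equation}
where $C$ depends only on $\kappa$. Using \eqref{above} for $\rho_s$ (when $s>0$) and \eqref{below} for $\delta_0$, we get, for $0\le s<s'$:
\begin{equation}\label{room}
\rho_s*\rho_\eps\prec_{\overline B(0,s')}\rho_{s'}\quad\text{for $\eps$ small enough.}
\end{equation}
Finally, the entries of the Levi form $\mathcal Lu=(\partial^2u/\partial z_i\partial\bar z_j)$ are measures dominated by $\Delta u$. Therefore:
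\begin{equation}\label{levi}
\text{on $K$, the sup-norm and the Lipschitz constant of $\mathcal Lu_\eps$ are }\le C_\eps\,\Delta u(K^\eps).
\end{equation}

\begin{lemma}\label{small}
There is a constant $c_0\in(0,1/4)$ such that, if $\delta_z\prec_{\overline B(z,c_0\eta)}\kappa$, then $\kappa(v)\le v_\eta(z)$ for every $v\in\PP(\overline B(z,\eta))$.
\end{lemma}
\begin{proof}
We may take $z=0$ and $\eta=1$. Let $I=\Delta v(\overline B(0,3/4))$. By \eqref{levi}, the function $CI|x|^2-v_{1/2}(x)$ is psh in $B(0,1/4)$. Testing $\delta_0\prec\kappa$ on it gives:
\[
\kappa(v)\le\kappa(v_{1/2})\le v_{1/2}(0)+Cc_0^2I.
\]
As $v_1(0)-v_{1/2}(0)\ge cI$ by \eqref{below}, it suffices to have $Cc_0^2\le c$.
\end{proof}

The next lemma turns weak approximation into an estimate that is uniform over psh functions.

\begin{lemma}\label{stable}
Let $\delta_a\prec_K\tau$ and $\eta,\theta>0$. Then $\tau$ has a neighborhood $\mathcal W$ such that, for every $\kappa\in\mathcal W$ with $\delta_a\prec_K\kappa$:
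\[
\kappa(u)\le\tau(u_\eta)+\theta\,\Delta u(K^\eta)\quad\text{for all }u\in\PP(K^\eta).
\]
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of the functions $u_\eta$ with $\Delta u(K^\eta)\le1$. Since $u\le u_\eta$, and by homogeneity, it is enough to get $\kappa(w)\le\tau(w)+\theta$ for all $w\in\mathcal F$.

Choose $\sigma>0$ with $\sigma|z-a|^2\le\theta/3$ on $K$. By \eqref{levi} and Ascoli's theorem, there are $w_1,\dots,w_p\in\mathcal F$ such that each $w\in\mathcal F$ satisfies $\|\mathcal L(w-w_i)\|<\sigma$ on $K$ for some $i$. Then both functions $\sigma|z-a|^2\pm(w-w_i)$ are in $\PP(K)$. Hence $\kappa(w-w_i)$ and $\tau(w-w_i)$ both lie within $\theta/3$ of $(w-w_i)(a)$. So we can define $\mathcal W$ by the conditions $|\kappa(w_i)-\tau(w_i)|<\theta/3$, $1\le i\le p$.
\end{proof}

The last lemma identifies the set on which a Jensen inequality really takes place. Given $\delta_a\prec_L\nu$, call $\kappa$ \emph{intermediate} if $\delta_a\prec_L\kappa\prec_L\nu$. These measures form a compact convex set. If $(\kappa_j)_{j\ge1}$ is dense in it, the measure $\sum2^{-j}\kappa_j$ is intermediate and its support contains all the other supports. We call this set the \emph{maximal support} of $(\nu,L)$.

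\begin{lemma}\label{local}
Let $S$ be the maximal support of $(\nu,L)$. If $\kappa,\kappa'$ are intermediate and $\kappa\prec_L\kappa'$, then $\kappa\prec_S\kappa'$. Moreover, $S$ is connected.
\end{lemma}
\begin{proof}
We use a duality argument from Choquet theory. For real $\varphi\in\mathcal C(L)$, set:
\[
Q(\varphi)=\inf\{\nu(p)-q(a)\,;\ p,q\in\PP(L),\ p-q\ge\varphi\text{ on }L\}.
\]
Since $q(a)\le\nu(q)$, we have $\min\varphi\le Q(\varphi)\le\max\varphi$, and $Q$ is sublinear. A linear form $\chi\le Q$ is a probability measure with $q(a)\le\chi(q)\le\nu(q)$ for all $q\in\PP(L)$; so it is carried by $S$. By the Hahn--Banach theorem, $Q(\varphi)=0$ whenever $\varphi$ vanishes on $S$.

Let $u\in\PP(S)$. After normalization, $u$ is continuous and psh, with $0\le u\le1$, in an open set $W\supseteq S$. Take $\varphi\ge0$, equal to $0$ on $S$ and to $2$ on $L\setminus W$. Given $\theta>0$, there are $p,q\in\PP(L)$ with $p-q\ge\varphi$ and $\nu(p)-q(a)\le\theta$. Put $v=\max(p,q+u)$ in $W$ and $v=p$ outside $W$. Near each point of $L\setminus W$ we have $v=p$; hence $v\in\PP(L)$. On $S$ we have $q+u\le v\le p+u$, so that:
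\[
q(a)+\kappa(u)\le\kappa(v)\le\kappa'(v)\le\nu(p)+\kappa'(u).
\]
Letting $\theta\to0$, we get $\kappa(u)\le\kappa'(u)$.

In particular, $\delta_a\prec_S\kappa$ for a measure $\kappa$ whose support is $S$. Testing this on locally constant functions shows that $S$ is connected.
\end{proof}

\section{Pull-back measures}\label{sec:pull}

\subsection{The characterization}

Let $U\subseteq\C^d$ be a bounded domain and $a\in U$.

\begin{definition}
A \emph{ladder} in $U$, starting at $a$, is a sequence $(\nu_n)_{n\ge0}$ of probability measures such that $\nu_0=\delta_a$ and, for some numbers $\eps_n>0$:
\[
\nu_n*\rho_{\eps_n}\prec\nu_{n+1}\quad\text{in }U,\qquad n=0,1,\dots
\]
\end{definition}

\begin{theorem}\label{main}
For a probability measure $\mu$ on $\overline U$, the following are equivalent:

$1)$ $\mu=m_\Phi$ for a truly $d$-dimensional holomorphic map $\Phi\colon\D^d\to U$ with $\Phi(0)=a$;

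$2)$ $\mu$ is the weak limit of a ladder $(\nu_n)$ in $U$ starting at $a$.

\noindent Given such a ladder, $\Phi$ can be chosen so that its image contains the supports of all the $\nu_n$. There is also a holomorphic map $F\colon\D\to U$ with $F(0)=a$ and $m_F=\mu$.
\end{theorem}

The convolutions cannot be omitted from the definition. For instance, $(\delta_0+\rho_{1/2})/2$ satisfies Jensen's inequality at $0$, but it has an atom, so it is not a pull-back measure.

\subsection{Necessity}

The only difficulty comes from the critical points of $\Phi$. We handle them with the device behind Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lemma}\label{critical}
Let $\Phi\colon\D^d\to\C^d$ be truly $d$-dimensional. Let $K$ be compact with $K^\eta\subseteq\D^d$, $\eta>0$, and let $L$ be a compact neighborhood of $\Phi(K^\eta)$. Then, for $\eps>0$ small enough:
\[
u_\eps\big(\Phi(z)\big)\le(u\circ\Phi)_\eta(z)\quad\text{for all }z\in K,\ u\in\PP(L).
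\]
\end{lemma}
\begin{proof}
Let $D=\det\Phi'$ and let $A$ be the adjugate matrix of $\Phi'$, so that $\Phi'A=D\,{\rm Id}$. For $x\in K^{\eta/2}$ and $y$ small, Taylor's formula gives:
\[
\Phi\big(x+D(x)A(x)y\big)=\Phi(x)+D(x)^2\,Y_x(y),
\]
where $Y_x(y)$ is holomorphic in $(x,y)$ and $Y_x(y)=y+{\rm O}(|y|^2)$ uniformly in $x$. So the $Y_x$ have local inverses defined on a common ball. Put $\Psi_x(\xi)=x+D(x)A(x)Y_x^{-1}(\xi)$. For some $t>0$, these maps are holomorphic near $\overline B(0,t)$ and satisfy there:
\[
\Psi_x(0)=x,\qquad|\Psi_x(\xi)-x|\le c_0\eta/2,\qquad\Phi\big(\Psi_x(\xi)\big)=\Phi(x)+D(x)^2\xi.
\]

For each $z\in K$, there is a vector $e$, with $|e|\le c_0\eta/2$, such that $D$ has no zero on the circle $z+\T e$. The same $e$ works for nearby points. By compactness, we can therefore choose $e=e(z)$ so that $|D|\ge c_1>0$ on this circle, with $c_1$ independent of $z$.

Let $\kappa$ be the image of $m\otimes\rho_t$ under $(w,\xi)\mapsto\Psi_{z+we}(\xi)$. The mean value inequality, in $\xi$ and then in $w$, gives $\delta_z\prec_{\overline B(z,c_0\eta)}\kappa$. Take $\eps\le tc_1^2$ with $[\Phi(K^\eta)]^\eps\subseteq L$. By Lemma~\ref{small}:
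\begin{align*}
(u\circ\Phi)_\eta(z)\ge\kappa(u\circ\Phi)&=\int_\T u_{t|D(z+we)|^2}\big(\Phi(z+we)\big)\,dm(w)\\
&\ge\int_\T u_\eps\big(\Phi(z+we)\big)\,dm(w)\ge u_\eps\big(\Phi(z)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of $1)\Rightarrow2)$]
Let $t_n=1-2^{-n}$, let $\lambda_n$ be the Haar measure of $t_n\T^d$, and let $\nu_n$ be its image under $\Phi$. Then $\nu_0=\delta_a$ and $\nu_n\to m_\Phi$. Put $\eta=t_{n+1}-t_n$. The measure $\lambda_n*\rho_\eta$ is $\T^d$-invariant and carried by $t_{n+1}\cD^d$, and the mean of a psh function over a torus centered at $0$ increases with each radius. Let $L\subseteq U$ be a compact neighborhood of $\Phi(t_{n+1}\cD^d)$. Lemma~\ref{critical} gives, for $\eps$ small and all $u\in\PP(L)$:
\[
\nu_n(u_\eps)\le(\lambda_n*\rho_\eta)(u\circ\Phi)\le\lambda_{n+1}(u\circ\Phi)=\nu_{n+1}(u).\qedhere
\]
\end{proof}

\subsection{Two approximation lemmas}

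We shall use two known results, valid for any bounded domain $V\subseteq\C^d$.
\medskip

\noindent{\bf Theorem} (Poletsky \cite{Poletsky}; see also \cite{BS}). {\it For real $\varphi\in\mathcal C(\overline V)$, the function $v(z)=\inf\int_\T\varphi\circ f\,dm$ is psh in $V$. The infimum is over the maps $f$, holomorphic near $\cD$, with $f(\cD)\subseteq V$ and $f(0)=z$.}
\medskip

\noindent{\bf Theorem} (Forn\ae ss and Stout \cite{FS}). {\it There is a locally biholomorphic map $H$ of $\D^d$ onto $V$.}
\medskip

Composing with an automorphism of $\D^d$, we can prescribe $H(0)$.

Let $\mathcal O_k(V)$ be the set of the maps $F$, holomorphic near $\cD^k$, with $F(\cD^k)\subseteq V$ and $F(0)=a$. The first lemma is a relative form of the construction of \cite{Poletsky} and \cite{BS}.

\begin{lemma}\label{approx}
Let $F\in\mathcal O_k(V)$ and $m_F\prec\tau$ in $V$. There are $F_j\in\mathcal O_k(V)$ such that $F_j\to F$ locally uniformly in $\D^k$ and $m_{F_j}\to\tau$.
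\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of the images of the Haar measure of $\T^k\times\T$ under the maps:
\[
G(\zeta,w)=F(\zeta)+\sum_i{\bf 1}_{A_i}(\zeta)\,g_i(w),
\]
where the $A_i$ are finitely many disjoint Borel sets and the $g_i$ are polynomial maps with $g_i(0)=0$ and $F(A_i)+g_i(\cD)\subseteq V$.
\smallskip

{\sl Step 1: $\tau\in\overline{\mathcal N}$.} The set $\overline{\mathcal N}$ is convex. Indeed, given two such maps and $0<t<1$, take a common partition of $\T^k$ into cells of small diameter. Cut each cell into two parts of relative measures $t$ and $1-t$, and use the first map on one part and the second on the other. Since $F$ is uniformly continuous, the resulting measure is close to the convex combination.

Now let $\varphi$ and $v$ be as in Poletsky's theorem. Enumerate as $g_1=0,g_2,\dots$ the polynomial maps that vanish at $0$ and have coefficients in $\mathbb Q+i\mathbb Q$. Put $\varphi_i(z)=\int_\T\varphi(z+g_i)\,dm$ if $z+g_i(\cD)\subseteq V$, and $\varphi_i(z)=+\infty$ otherwise. Then $\min_{i\le p}\varphi_i$ decreases to $v$, and $m_F(\min_{i\le p}\varphi_i)$ equals $\kappa(\varphi)$ for some $\kappa\in\mathcal N$. Hence:
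\[
\inf_{\kappa\in\mathcal N}\kappa(\varphi)\le m_F(v)\le\tau(v)\le\tau(\varphi),
\]
and the Hahn--Banach theorem gives $\tau\in\overline{\mathcal N}$.
\smallskip

{\sl Step 2.} The measures that are limits of $m_{F_j}$, with $F_j\in\mathcal O_k(V)$ and $F_j\to F$, form a closed set. So it suffices to treat a dense subset of $\overline{\mathcal N}$.

Start from a map $G$ as above, and shrink the $A_i$ slightly to compact sets. Replace ${\bf 1}_{A_i}(\zeta)g_i(w)$ by $g_i(\chi_i(\zeta)w)$, where the $\chi_i\colon\T^k\to[0,1]$ are continuous, equal to $1$ on $A_i$, and have disjoint supports close to the $A_i$. Then approximate the coefficients of the powers of $w$ uniformly. We are reduced to:
\[
G(\zeta,w)=F(\zeta)+\sum_{l=1}^pc_l(\zeta)\,w^l,\qquad G(\T^k\times\cD)\subseteq V,
\]
where the $c_l$ are Laurent polynomials.

Set $P(z)=z_1\cdots z_k$ and $F_j(z)=G(z,P(z)^j)$. For some $j_0$ and all $j>j_0$, the map $F_j-F$ is a polynomial, and $|F_j-F|\le C|P|^{j-j_0}$ on $\cD^k$. There is $s<1$ such that $G(z,w)\in V$ whenever $z\in\cD^k$, $|P(z)|\ge s$ and $|w|\le1$. On the rest of $\cD^k$, $F_j$ tends uniformly to $F$. Hence $F_j\in\mathcal O_k(V)$ for large $j$, and $F_j\to F$ locally uniformly in $\D^k$. Testing on characters shows that $(\zeta,P(\zeta)^j)$ becomes equidistributed in $\T^k\times\T$, so $m_{F_j}$ tends to the measure defined by $G$.
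\end{proof}

Say that $F\colon\D^d\to\C^d$ \emph{covers} a compact set $K$ if every point of $K$ has a preimage at which $F'$ is invertible. By the inverse function theorem and compactness, this is an open condition for locally uniform convergence.

\begin{lemma}\label{cover}
Let $F\in\mathcal O_d(V)$ and let $K\subseteq V$ be compact. There are $F_j\in\mathcal O_d(V)$ that cover $K$, with $F_j\to F$ locally uniformly in $\D^d$ and $m_{F_j}\to m_F$.
\end{lemma}
\begin{proof}
Let ${\bf 1}=(1,\dots,1)$. Take a Forn\ae ss--Stout map $H$ with $H(0)=F({\bf 1})$, and $r<1$ with $K\subseteq H(r\D^d)$. For $0<s<1$, set:
\[
h_j(z)=z_1\prod_{i=1}^d\Big(\frac{1+z_i}2\Big)^j,\qquad b_s(z)=\Big(\frac{z_i-s}{1-sz_i}\Big)_{1\le i\le d},
\]
and $F_{j,s}=F+H(r\,h_j\,b_s)-H(0)$.

Near ${\bf 1}$, the number $|F-H(0)|$ is smaller than the distance from $H(r\cD^d)$ to $\partial V$. On compact subsets of $\cD^d\setminus\{{\bf 1}\}$, $F_{j,s}$ tends uniformly to $F$ as $j\to\infty$, uniformly in $s$. So $F_{j,s}\in\mathcal O_d(V)$ for large $j$ and all $s$, and the two required convergences hold for any choice of $s=s_j$.

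For fixed $j$, we have $F_{j,s}(b_s^{-1}(y))\to H(ry)$ locally uniformly in $\D^d$ as $s\to1$. Hence $F_{j,s}$ covers $K$ when $s$ is close to $1$.
\end{proof}

\subsection{Sufficiency}

We shall climb the ladder by means of Lemma~\ref{approx}. Each step creates an error, and the point is to keep the perturbed measure below the next rung, so that the following step can correct it.

Let $(\nu_n)$ be a ladder with limit $\mu$. Decreasing the $\eps_n$ if needed, we choose inductively compact sets $L_1\subseteq L_2\subseteq\cdots\subseteq U$ with:
\[
\nu_n*\rho_{\eps_n}\prec_{L_{n+1}}\nu_{n+1}\quad(n\ge0),\qquad L_n^{\eps_n}\subseteq L_{n+1}\quad(n\ge1).
\]
For $n\ge1$, let $S_n$ be the maximal support of $(\nu_n,L_n)$, and let $\kappa_n$ be an intermediate measure with support $S_n$. The measure $\kappa_n*\rho_{\eps_n}$ is intermediate for $(\nu_{n+1},L_{n+1})$, whence:
\begin{equation}\label{nested}
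S_n^{\eps_n}\subseteq S_{n+1}.
\end{equation}
We now hold back a small part of the mass near $a$, by setting:
\[
\lambda=\delta_a*\rho_{\eps_0/2},\qquad\tau_n=\Big(1-\frac1n\Big)\nu_n+\frac1n\,\lambda.
\]
Both $\lambda$ and $\tau_n$ are intermediate for $(\nu_n,L_n)$, and $\tau_n\to\mu$.

\begin{lemma}\label{rung}
For each $n\ge1$, there are $\eta_n\in(0,\eps_n)$ and a neighborhood $\mathcal W_n$ of $\tau_n$ such that:
\[
\kappa\in\mathcal W_n\ \text{ and }\ \delta_a\prec_{S_n^{\eta_n}}\kappa\quad\Longrightarrow\quad\kappa\prec_{L_{n+1}}\tau_{n+1}.
\]
\end{lemma}
\begin{proof}
Write $\eps=\eps_n$ and $s=\min(\eps,\eps_0)/2$. For $u\in\PP(L_{n+1})$, put:
\[
I=\Delta u(S_n^{\eps/2}),\qquad E=\nu_{n+1}(u)-\lambda(u).
\]
The constants below may depend on $n$, but not on $u$.

As $u_\eps,u_s\in\PP(L_n)$, we have $\kappa_n(u_\eps)\le\nu_n(u_\eps)\le\nu_{n+1}(u)$ and $\kappa_n(u_s)\ge u_s(a)$. So \eqref{below} gives:
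\[
cI\le\kappa_n(u_\eps-u_s)\le E+u_{\eps_0/2}(a)-u_s(a).
\]
By convexity of $u_t(a)$ in $\log t$:
\[
u_{\eps_0/2}(a)-u_s(a)\le C\,[u_{\eps_0}(a)-u_{\eps_0/2}(a)]\le CE.
\]
Hence $E\ge2n(n+1)\,\theta I$ for some $\theta>0$.

For $\eta\le\eps/4$, we have $\nu_n(u_\eta)\le\nu_{n+1}(u)$. Applying \eqref{above} to $\lambda$, we get:
\begin{align*}
\tau_n(u_\eta)&\le\Big(1-\frac1n\Big)\nu_{n+1}(u)+\frac1n\,\lambda(u)+C\eta^2I\\
&=\tau_{n+1}(u)-\frac E{n(n+1)}+C\eta^2I.
\end{align*}
Fix $\eta=\eta_n$ with $C\eta^2\le\theta$; then $\tau_n(u_\eta)\le\tau_{n+1}(u)-\theta I$. By Lemma~\ref{local}, $\delta_a\prec_{S_n}\tau_n$, so Lemma~\ref{stable} applies with $K=S_n^\eta$. Since $K^\eta\subseteq S_n^{\eps/2}$, it provides $\mathcal W_n$ such that $\kappa(u)\le\tau_n(u_\eta)+\theta I\le\tau_{n+1}(u)$ for all the measures $\kappa$ of the statement.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
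We treat $k=d$ and $k=1$ together; all statements on covering concern $k=d$ only. By Lemma~\ref{local}, $V_n=S_n+B(0,\eta_n)$ is a domain, and $V_n\subseteq S_{n+1}$ by \eqref{nested}.

Start from $F_0\equiv a$, $r_0=1/2$ and $\theta_0=1$. Suppose that $F_{n-1}$, $r_{n-1}$, $\theta_{n-1}$ are given, with $F_{n-1}(0)=a$ and:
\begin{equation}\label{induction}
F_{n-1}(\cD^k)\subseteq S_n,\qquad m_{F_{n-1}}\prec_{L_n}\tau_n.
\end{equation}
Then $m_{F_{n-1}}$ is intermediate for $(\nu_n,L_n)$, so $m_{F_{n-1}}\prec_{S_n}\tau_n$ by Lemma~\ref{local}. Lemmas~\ref{approx} and~\ref{cover} give $F_n\in\mathcal O_k(V_n)$ such that:
\begin{itemize}
\item $|F_n-F_{n-1}|\le\theta_{n-1}/2$ on $r_{n-1}\cD^k$, and $F_n$ covers $S_n$;
\item $m_{F_n}\in\mathcal W_n$, and $m_{F_n}$ is within $1/n$ of $\tau_n$, for a fixed metric defining the weak topology of the probability measures on $\overline U$.
\end{itemize}
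By Lemma~\ref{rung}, \eqref{induction} holds at the next index. We then choose $r_n\in(r_{n-1},1)$, with $r_n>1-1/n$, and $0<\theta_n\le\theta_{n-1}/2$, such that:
\begin{itemize}
\item $|F_n(r_n\zeta)-F_n(\zeta)|\le1/n$ for $\zeta\in\T^k$;
\item any holomorphic map on $\D^k$ that is within $\theta_n$ of $F_n$ on $r_n\cD^k$ sends $r_n\cD^k$ into $U$ and covers $S_n$.
\end{itemize}

The $F_n$ converge locally uniformly to a map $\Phi$, with $\Phi(0)=a$ and $|\Phi-F_n|\le\theta_n$ on $r_n\cD^k$. So $\Phi(\D^k)\subseteq U$. For $k=d$, the image contains every $S_n$; hence it contains the supports of the $\nu_n$ and the ball $B(a,\eps_0/2)$. Finally, $|\Phi(r_n\zeta)-F_n(\zeta)|\le\theta_n+1/n$ on $\T^k$. Thus $F_n\to\Phi^*$ almost everywhere, and $m_\Phi=\lim m_{F_n}=\mu$.
\end{proof}

\subsection{Examples}

In the first two examples, $t_n=1-2^{-n}$.
\medskip

\noindent{\bf Example 1.} Jensen measures can be superposed, after an extremely slight smoothing. This is the form in which Theorem~\ref{main} will be used.

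\begin{corollary}\label{mixture}
For $j\ge1$, let $\delta_a\prec_{K_j}\sigma_j$, and let $s_j>0$ with $K_j^{s_j}\subseteq U$. Let $c_j>0$ with:
\[
\sum_jc_j=1\qquad\text{and}\qquad\sum_jc_j\,|\log s_j|<\infty.
\]
Then $\sum_jc_j\,\sigma_j*\rho_{s_j}=m_\Phi$ for a holomorphic map $\Phi\colon\D^d\to U$ whose image contains all the sets $\supp\sigma_j+B(0,s_j)$.
\end{corollary}
\begin{proof}
Put $C_n=\sum_{j>n}c_j$, and define $\bar s_n$ by $C_n\log\bar s_n=\sum_{j>n}c_j\log s_j$. Then $0<\bar s_n<{\rm dist}(a,\partial U)$. For $0\le t<1$, set:
\[
\nu_{n,t}=\sum_{j\le n}c_j\,\sigma_j*\rho_{ts_j}+C_n\,\delta_a*\rho_{t\bar s_n}.
\]
By \eqref{room}, $\nu_{n,t_n}*\rho_\eps\prec\nu_{n,t_{n+1}}$ in $U$ for small $\eps$. By convexity of $u_s(a)$ in $\log s$:
\[
C_n\,u_{t\bar s_n}(a)\le c_{n+1}\,u_{ts_{n+1}}(a)+C_{n+1}\,u_{t\bar s_{n+1}}(a).
\]
As $\delta_a\prec_{K_{n+1}}\sigma_{n+1}$, this gives $\nu_{n,t}\prec\nu_{n+1,t}$ in $U$. So $(\nu_{n,t_n})$ is a ladder, with the required limit and supports.
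\end{proof}

\noindent{\bf Example 2.} Bishop's theorem \cite{Bishop} has the following counterpart.

\begin{corollary}\label{reinhardt}
A $\T^d$-invariant probability measure $\mu$ on $\cD^d$ is the pull-back measure of a truly $d$-dimensional self-map of $\D^d$ if and only if:
\[
\int\log\frac1{|z_1\cdots z_d|}\,d\mu<\infty.
\]
\end{corollary}
\begin{proof}
The condition is necessary because $\log|f^*|$ is integrable for every non-zero $f\in H^\infty(\D^d)$.

Conversely, $X=(\log|z_i|)_{i\le d}$ is $\mu$-integrable. Let $(X_n)_{n\ge0}$ be its conditional expectations on an increasing sequence of finite $\sigma$-algebras generating the Borel sets. Write $\lambda_r$ for the Haar measure of the torus with radii $r=(r_1,\dots,r_d)$, and put $\nu_{n,t}=\int\lambda_{t\exp X_n}\,d\mu$. For $u$ psh, $\lambda_r(u)$ increases with each $r_i$ and is convex in $(\log r_i)_i$. As $X_n$ takes finitely many values, the first property gives $\nu_{n,t_n}*\rho_\eps\prec\nu_{n,t_{n+1}}$ for small $\eps$. The second gives $\nu_{n,t}\prec\nu_{n+1,t}$. So $(\nu_{n,t_n})$ is a ladder in $\D^d$, and it tends to $\mu$ since $X_n\to X$ almost everywhere.
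\end{proof}

\noindent{\bf Example 3.} Let $U$ be any bounded domain of $\C^d=\mathbb R^{2d}$. Its classical harmonic measure at $a$ is the pull-back measure of a holomorphic map $\D^d\to U$, and also of one $\D\to U$.

Indeed, exhaust $U$ by smooth domains $a\in U_1\Subset U_2\Subset\cdots$. Let $\nu_0=\delta_a$, and let $\nu_n$ be the harmonic measure of $U_n$ at $a$; these tend to that of $U$. If $u\in\PP(\overline{U_{n+1}})$ and $h$ is the harmonic function with the same values on $\partial U_{n+1}$, then $\nu_n(u_\eps)\le\nu_n(h)=h(a)=\nu_{n+1}(u)$ for $\eps<{\rm dist}(\supp\nu_n,\partial U_{n+1})$.
\medskip

\noindent{\bf Remark.} By the last assertion of Theorem~\ref{main}, every truly $d$-dimensional symbol has exactly the same approximation numbers as some symbol depending on $z_1$ alone. The case $\mu=m$ gives $d$ stochastically independent inner functions on $\D$. We claim no priority for this special case; see \cite{Aleksandrov} and \cite{Tomaszewski} for earlier constructions of inner maps.

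\section{Symbols with a prescribed image}\label{sec:image}

\subsection{General facts}\label{facts}

For a Borel set $E\subseteq\D^d$, and with $dd^c=2i\partial\bar\partial$, the capacity of Bedford and Taylor \cite{BT} is:
\[
\capa_d(E)=\sup\Big\{\int_E(dd^cu)^d\,;\ u\text{ psh in }\D^d,\ 0\le u\le1\Big\}.
\]
It is countably subadditive, and continuous along increasing sequences of Borel sets and along decreasing sequences of compact sets. One has $\Gamma_d(s\D^d)=s^{(d!)^{1/d}}$ (see \cite[\S6.2]{Bidisk}). The Chern--Levine--Nirenberg inequality, in the form of \cite[Chapter~III, \S3]{Demailly}, gives for $K\subseteq\D^d$ compact, $v\le0$ psh in $\D^d$, and $M>0$:
\begin{equation}\label{cln}
\capa_d\big(K\cap\{v\le-M\}\big)\le C_K\,\|v\|_{L^1(\D^d)}/M.
\end{equation}

We need the solution of Kolmogorov's problem, due to Zakharyuta \cite{Zakharyuta} and Nivoche \cite{Nivoche}, in the form given by Bandtlow and Nivoche.

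\begin{theorem}[{\cite[Theorem~1.1]{BN}}]\label{widths}
Let $K\subseteq\D^d$ be compact with non-empty interior. The Kolmogorov numbers $d_N$ of the restriction map $H^\infty(\D^d)\to\mathcal C(K)$ satisfy $(d_{n^d})^{1/n}\to\Gamma_d(K)$.
\end{theorem}

The same holds for the Gelfand and approximation numbers, which differ from $d_N$ by a factor at most $\sqrt{2N}$ (\cite[Chapter~2]{CS}). Let $\Pi_qf$ be the part of the Taylor series of $f$ of degree $<q$ in each variable. By the Cauchy--Schwarz inequality:
\begin{equation}\label{taylor}
\|\Pi_qf\|_\infty\le q^{d/2}\|f\|_2,\qquad\sup_{r\cD^d}|f-\Pi_qf|\le\frac{\sqrt d\;r^q}{(1-r^2)^{d/2}}\,\|f\|_2.
\end{equation}
Taking $q=n^2$, we deduce that the restriction map $J_K\colon H^2(\D^d)\to\mathcal C(K)$ satisfies:
\begin{equation}\label{JK}
\beta_d(J_K)=\Gamma_d(K).
\end{equation}

For operators defined on a Hilbert space, approximation and Gelfand numbers coincide. Hence:
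\begin{equation}\label{compare}
\|Sf\|\le A\|Tf\|+B\|f\|\text{ for all }f\quad\Longrightarrow\quad a_N(S)\le A\,a_N(T)+B.
\end{equation}
For a finite measure $\mu$ on $\D^d$, let $J_\mu\colon H^2(\D^d)\to L^2(\mu)$ be the embedding. The square of its Hilbert--Schmidt norm is:
\[
h(\mu)=\int\prod_i(1-|z_i|^2)^{-1}\,d\mu.
\]
If $h(\mu)<\infty$ and $m_\Phi$ is proportional to $\mu$, then $\|C_\Phi f\|$ is proportional to $\|J_\mu f\|$. So $C_\Phi$ is Hilbert--Schmidt and $\beta_d^\pm(C_\Phi)=\beta_d^\pm(J_\mu)$. If $\mu=\mu'+\mu''$ is a sum of positive measures, with $\mu'$ carried by $K$, then \eqref{compare} gives:
\begin{equation}\label{split}
a_N(J_\mu)\le\mu(\D^d)^{1/2}\,a_N(J_K)+h(\mu'')^{1/2}.
\end{equation}

Finally, let $U\subseteq\D^d$ be a domain and $a\in U$. Take a Forn\ae ss--Stout map $H$ onto $U$ with $H(0)=a$. Any point $H(z)$ of $U$ is in the support of the pull-back measure of the disk $w\mapsto H(wz)$. By the Lindel\"of property, there are therefore $\sigma_j,K_j,s_j$ as in Corollary~\ref{mixture} such that the open sets $\supp\sigma_j+B(0,s_j)$ cover $U$. We call the measures $\lambda_j=\sigma_j*\rho_{s_j}$ a \emph{filling} of $U$.

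The density of $\lambda_j$ is continuous, and positive on the $j$-th of these open sets. So, for any positive summable weights $c_j$, the measure $\lambda=\sum c_j\lambda_j$ dominates a positive multiple of the volume on each compact subset of $U$. By the mean value inequality:
\begin{equation}\label{filling}
\|J_Kf\|\le C(K,\lambda)\,\|J_\lambda f\|\quad\text{for every compact }K\subseteq U.
\end{equation}

\subsection{The variational formula}

\begin{theorem}\label{minimum}
Let $U\subseteq\D^d$ be a domain. Then:

$1)$ every symbol $\Phi$ with image $U$ satisfies $\beta_d^-(C_\Phi)\ge\Gamma_d(U)$;

$2)$ there is a symbol $\Phi$ with image $U$ such that $C_\Phi$ is Hilbert--Schmidt and $\beta_d(C_\Phi)=\Gamma_d(U)$.
\end{theorem}
\begin{proof}
$1)$ This is essentially in \cite{Pluricap}. With $K=\Phi(r\cD^d)$, we have $\|J_Kf\|\le(1-r^2)^{-d/2}\|C_\Phi f\|$. So $\beta_d^-(C_\Phi)\ge\Gamma_d(K)$, by \eqref{JK} and \eqref{compare}, and we let $r\to1$.

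$2)$ Let $(\lambda_j)$ be a filling of $U$, and $E_j=\bigcup_{i\le j}\supp\lambda_i$. By \eqref{JK}, there are integers $n_1<n_2<\cdots$ with $a_{n^d}(J_{E_j})\le(\Gamma_d(U)+1/j)^n$ for $n\ge n_j$. Choose $c_j>0$ with:
\begin{equation}\label{weights}
c_j\,\big(h(\lambda_j)+|\log s_j|\big)\le2^{-j}\,\e^{-2n_j^2},
\end{equation}
and put $\lambda=\sum c_j\lambda_j$, a measure of mass at most $1$. For $n_j\le n<n_{j+1}$, \eqref{split} gives:
\[
a_{n^d}(J_\lambda)\le(\Gamma_d(U)+1/j)^n+\e^{-n^2}.
\]
Hence $\beta_d^+(J_\lambda)\le\Gamma_d(U)$. By Corollary~\ref{mixture}, $\lambda$ is proportional to $m_\Phi$ for a map $\Phi$ of $\D^d$ onto $U$.
\end{proof}

\begin{corollary}
For each $\eps>0$, there is a truly $d$-dimensional symbol $\Phi$, with image dense in $\D^d$, such that $\beta_d(C_\Phi)<\eps$.
\end{corollary}
\begin{proof}
Let $(x_j)$ be dense in $\D^d$. Each segment $[0,x_j]$ lies in a complex hyperplane, so it has convex open neighborhoods of arbitrarily small capacity, by \eqref{cln}. Take for $U$ a union of such neighborhoods.
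\end{proof}

This goes beyond \cite[Theorem~5.12]{Bidisk} and \cite{Extremal} as regards the size of the image. The symbols of those papers have, on the other hand, the merit of being continuous on the closed bidisk.

\subsection{Failure of the spectral radius formula}

\begin{theorem}\label{triangle}
Let $0<\gamma\le\gamma'\le1$. There is a domain $U\subseteq\D^d$ such that:

$1)$ $\Gamma_d(U)=\gamma$; and, if $\gamma'<1$, then $\overline U\subseteq\D^d$ and $\Gamma_d(\overline U)=\gamma'$;

$2)$ whenever $\gamma\le b^-\le b^+\le\gamma'$, there is a symbol $\Phi$ with image $U$ such that $C_\Phi$ is Hilbert--Schmidt and:
\[
\beta_d^-(C_\Phi)=b^-,\qquad\beta_d^+(C_\Phi)=b^+.
\]
\end{theorem}

A circle that winds fast enough around a torus cannot be told from that torus by polynomials of moderate degree. Yet it bounds an analytic disk, which has capacity zero. We shall put polynomially small masses on thin neighborhoods of such circles. That small masses can disturb $n$-th root asymptotics is familiar for general orthogonal polynomials \cite{ST}. By \eqref{srf}, pull-back measures escape this phenomenon in one variable; Corollary~\ref{mixture} shows that they do not in several.

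\begin{proof}
{\sl Step 1: the tubes.} Define $R\in(0,1]$ by $\Gamma_d(R\D^d)=\gamma'$. Choose positive integers $l_n\to\infty$ so slowly that $l_n^d={\rm O}(n)$ and that the constant of \eqref{cln} for the polydisk $Q_n=R(1-\frac1{2l_n})\cD^d$ is ${\rm O}(n)$. For $n\ge2$, put $q=n^2$ and:
\[
g_n(w)=(w,w^q,\dots,w^{q^{d-1}}),\qquad\Sigma_n=\{Ri/l_n\,;\ 0\le i<l_n\},\qquad\eta_n=\e^{-An^6},
\]
where $A$ is a large constant. For $s\in\Sigma_n$, the tube:
\[
T_{n,s}=s\,g_n(\cD)+B(0,2\eta_n)
\]
is a domain containing $0$, and it is contained in $Q_n$ when $A$ is large.

The polynomial $P=(z_1^q-s^{q-1}z_2)/2$ is bounded by $1$ in $\D^d$ and vanishes on $s\,g_n(\cD)$. So $|P|\le(q+1)\eta_n$ on $T_{n,s}$. The mean of $\log|P|$ in $z_2$ is at least $\log|z_1^q/2|$, so the $L^1$-norm of $\log|P|$ is ${\rm O}(n^2)$. Hence \eqref{cln} gives $\capa_d(T_{n,s})\le C/(An^3)$, with $C$ independent of $A$, $n$ and $s$.

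The union $U_0\subseteq R\D^d$ of all the tubes is therefore a domain of capacity ${\rm O}(1/A)$. We fix $A$ so that $\Gamma_d(U_0)<\gamma$.
\smallskip

{\sl Step 2: the domain.} Put $G(s)=\Gamma_d(U_0\cup s\D^d)$ for $0<s\le1$. Let $K\subseteq U_0$ be compact and $0<t<s\le s'<1$. If $\|f\|_\infty\le1$ and $|f|\le x\le1$ on $K\cup t\cD^d$, the three circles theorem gives $|f|\le x^{\log s'/\log t}$ on $K\cup s'\cD^d$. The Gelfand numbers of the two restriction maps on $H^\infty$ obey the same inequality. Applying Theorem~\ref{widths} and letting $t\to s$, we get:
\begin{equation}\label{circles}
\Gamma_d(K\cup s'\cD^d)\le G(s)^{\log s'/\log s}.
\end{equation}
It follows that $G(s)\le G(s')\le G(s)^{\log s'/\log s}$. So $G$ is continuous on $(0,1)$, and also at $1$ since $G(s)\ge\Gamma_d(s\D^d)$.

We have $G(s)<\gamma$ for small $s$, and $G(R)=\gamma'$. Let $r_0$ be the least solution of $G(s)=\gamma$, and set:
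\[
U=U_0\cup r_0\D^d.
\]
Then $\Gamma_d(U)=\gamma$. The curves $g_n(\T)$ become equidistributed in $\T^d$, so $R\T^d\subseteq\overline U\subseteq R\cD^d$. If $R<1$, the maximum principle and \eqref{JK} give $\Gamma_d(\overline U)=\Gamma_d(R\cD^d)=\gamma'$. This proves $1)$.
\smallskip

{\sl Step 3: the measure.} Choose $r_0\le r^-\le r^+\le R$ with $G(r^\pm)=b^\pm$. For $n$ large, say $n\ge p_1$, choose $r_n^\pm\in\Sigma_n$ with $r_n^\pm+\eta_n\le r^\pm$ and $r_n^\pm\to r^\pm$. Set:
\[
\mu_n^\pm=m_{r_n^\pm g_n}*\rho_{\eta_n}.
\]
This measure has compact support in $U_0\cap r^\pm\cD^d\cap Q_n$. In particular, $h(\mu_n^\pm)\le(2l_n)^d={\rm O}(n)$.

Let $(\lambda_j)$ be a filling of $U$, with $a=0$. We construct increasing sequences of integers $(p_j)$ and $(n_j)$ in turn. Given $p_1,\dots,p_j$, let $E_j\subseteq U$ be the union of the supports of $\lambda_i$ and $\mu^+_{p_i}$ for $i\le j$. Apply \eqref{circles} with $K=E_j\setminus r_0\D^d$ and $s=s'=r^\pm$. By \eqref{JK}, we can choose $n_j$ so that:
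\begin{equation}\label{choice}
a_{n^d}\big(J_{E_j\cup r^\pm\cD^d}\big)\le(b^\pm+1/j)^n\quad\text{for }n\ge n_j.
\end{equation}
We require this only for the signs with $r^\pm<1$; when $r^\pm=1$, we have $b^\pm=1$ and no upper bound is needed. Next, choose $p_{j+1}$ so that:
\[
\sum_{p\ge p_{j+1}}p^{-8}\,h(\mu_p^+)\le\e^{-2n_j^2}.
\]
With weights $c_j$ satisfying \eqref{weights}, we define:
\[
\mu=\sum_{j\ge1}c_j\lambda_j+\sum_{n\ge p_1}n^{-8}\mu_n^-+\sum_{j\ge1}p_j^{-8}\mu_{p_j}^+.
\]
We have $h(\mu)<\infty$ and $\sum n^{-8}|\log\eta_n|<\infty$. By Corollary~\ref{mixture}, $\mu$ is proportional to $m_\Phi$ for a map $\Phi$ of $\D^d$ onto $U$. It remains to show that $\beta_d^\pm(J_\mu)=b^\pm$.
\smallskip

{\sl Step 4: upper bounds.} For $n_j\le n<n_{j+1}$, the measure $\mu$ is carried by $E_j\cup r^+\cD^d$, apart from a part $\mu''$ with $h(\mu'')\le\e^{-2n^2}$. So \eqref{split} and \eqref{choice} give $\beta_d^+(J_\mu)\le b^+$.

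For $n=n_j$, it is even carried by $E_j\cup r^-\cD^d$, apart from a part $\mu''$ with $h(\mu'')\le2\,\e^{-2n^2}$. Hence $\beta_d^-(J_\mu)\le b^-$.
\smallskip

{\sl Step 5: lower bounds.} Fix a sign, a compact set $K\subseteq U_0$, and $0<s<r^\pm$. We consider the large integers $n$ such that $\mu\ge n^{-8}\mu_n^\pm$: all of them for the sign $-$, and the $p_j$ for the sign $+$.

Let $\|f\|_2\le1$, $r=r_n^\pm$ and $P=\Pi_qf$, with $q=n^2$. As $r\le1-1/l_n$, \eqref{taylor} gives:
\[
\sup_{r\cD^d}|f-P|\le e_n:=\sqrt d\;l_n^{d/2}\,\e^{-n^2/l_n},
\]
and $e_n^{1/n}\to0$ because $l_n={\rm O}(\sqrt n)$. By uniqueness of expansions in base $q$, composition with $g_n$ sends the monomials of $P$ to distinct powers of $w$. Using also the mean value inequality for $|f|^2$, we obtain:
\[
\|P(r\,\cdot)\|_{H^2(\D^d)}=\|P(rg_n)\|_{H^2(\D)}\le\|f\|_{L^2(\mu_n^\pm)}+e_n\le n^4\|J_\mu f\|+e_n.
\]
Since $s/r$ stays away from $1$, the left-hand side controls $\sup_{s\cD^d}|P|$. Together with \eqref{filling}, this yields $\|J_{K\cup s\cD^d}f\|\le C\,(n^4\|J_\mu f\|+e_n)$, with $C$ independent of $n$ and $f$. By \eqref{compare}:
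\[
a_{n^d}\big(J_{K\cup s\cD^d}\big)\le C\,\big(n^4\,a_{n^d}(J_\mu)+e_n\big).
\]
So $\beta_d^\pm(J_\mu)\ge\Gamma_d(K\cup s\cD^d)$, by \eqref{JK}. Letting $K$ increase to $U_0$ and $s$ to $r^\pm$, we get $\beta_d^\pm(J_\mu)\ge G(r^\pm)=b^\pm$.
\end{proof}

\noindent{\bf Remark.} It is proved in \cite{Pluricap} that $\beta_d(C_\Phi)=1$ when the image of $\Phi$ has infinite capacity. The case $\gamma<\gamma'=1$ shows that the converse is false. It also shows that no condition on the image alone is equivalent to $\beta_d^+(C_\Phi)<1$, and that $\beta_d^-(C_\Phi)<1=\beta_d^+(C_\Phi)$ can occur.

\section{The injective case}\label{sec:inj}

One might hope to save the formula by assuming that $\Phi$ is injective. This fails too, for symbols close to the triangular ones of \cite[Section~5]{Bidisk} and \cite{Extremal}:
\begin{equation}\label{triangular}
\Phi(z_1,z_2)=\big(z_1/2,\ f(z_1)+\psi(z_1)\,z_2\big).
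\end{equation}
Such a map is injective as soon as $\psi$ has no zero. As in those papers, the role of $\psi$ is to make the image very thin at suitable places.

\begin{theorem}\label{injective}
Let $b=1/600$ and $0<\gamma<b$. There is an injective symbol of the form \eqref{triangular}, with $\|\Phi\|_\infty\le1/2$, such that:
\[
\beta_2^-(C_\Phi)\le\gamma<b\le\beta_2^+(C_\Phi).
\]
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the set of the pairs $(f,\psi)$ of functions holomorphic near $\cD$, with $f$ rational, such that:
\begin{itemize}
\item $|f|<1/3$ and $0<|\psi|<1/6$ on $\cD$;
\item $m(\{\zeta\in\T\,;\ |f(\zeta)|<1/32\})>1/2$;
\item $\Gamma_2\big(\Phi(\cD^2)\big)<\gamma$.
\end{itemize}
It contains $(0,c)$ for small constants $c>0$. We rely on the following lemma, proved afterwards.

\begin{lemma}\label{fingers}
Every $(f,\psi)\in\mathcal A$ is the limit, in $H^2\times H^2$, of pairs $(f_n,\psi_n)\in\mathcal A$ whose symbols satisfy $a_{n^2}(C_{\Phi_n})>b^n$ for all large $n$.
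\end{lemma}

Let $X$ be the closure of $\mathcal A$ in $H^2\times H^2$. The corresponding symbols take their values in $\frac12\cD^2$, where the functions of the unit ball of $H^2(\D^2)$ are uniformly Lipschitz. So $(f,\psi)\mapsto C_\Phi$ is norm-continuous on $X$. For each $N$, the two sets:
\[
\{a_{n^2}(C_\Phi)>b^n\text{ for some }n\ge N\},\qquad\{a_{n^2}(C_\Phi)<\gamma^n\text{ for some }n\ge N\}
\]
are therefore open in $X$. The first is dense by Lemma~\ref{fingers}. The second contains $\mathcal A$, by the upper bound in \eqref{known}, and so does the open set $\{\psi\not\equiv0\}$. By Baire's theorem, some pair belongs to all these sets. Its function $\psi$ has no zero, by Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fingers}]
For large $n$, there is a set $Z$ of $n$ roots of $\omega^{2n}=1$ at which $|f|<1/32$. For $t>0$, put:
\[
p_t(z)=\sum_{\omega\in Z}\frac t{1+t-\bar\omega z}\,\cdot
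\]
On $\cD$, the term of index $\omega$ has positive real part and modulus at most $\min(1,t/|z-\omega|)$. Its real part is at least $1/4$ when $|z-\omega|\le t$. We set $\eps=n^{-7}$, $\eta=n^{-5}$, and:
\[
f_n=f+\tfrac14\,p_\eps,\qquad\psi_n=\psi\,\exp(-n^2p_\eta).
\]
Let $W$ be the set of the points of $\cD$ within $\eta$ of $Z$. Outside $W$ we have $|p_\eps|\le1/n$, and on $W$ we have $|f_n|\le\frac1{32}+\frac14+{\rm o}(1)$. As $m(W\cap\T)\to0$, we get $f_n\to f$ in $H^2$, and the first two conditions defining $\mathcal A$ hold for large $n$. The function $\exp(-n^2p_\eta)$ is bounded by $1$ and its value at $0$ tends to $1$; hence $\psi_n\to\psi$ in $H^2$.
\smallskip

{\sl The capacity.} If $z_1\notin W$, the point $\Phi_n(z)$ is within $1/n$ of $\Phi(\cD^2)$, since $|\psi_n|\le|\psi|$. If $z_1\in W$, then $|\psi_n(z_1)|\le\e^{-n^2/4}$.

Write $f_n=P_n/Q_n$ with $Q_n=Q\prod_{\omega\in Z}(1+\eps-\bar\omega z)$, where $Q$ is the denominator of $f$. There is $C>1$ such that $|P_n|+|Q_n|\le C^n$ on $2\cD$. The function:
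\[
v(x,y)=\log|Q_n(2x)\,y-P_n(2x)|-n\log C
\]
is psh and $\le0$ in $\D^2$. Its mean over the circle $|y|=r$ is at least $\log|rQ_n(2x)|-n\log C$, and $|Q_n(0)|\ge|Q(0)|>0$; hence $\|v\|_{L^1}={\rm O}(n)$. On $\Phi_n(W\times\cD)$ we have $v\le-n^2/4$. By \eqref{cln}, this set has capacity ${\rm O}(1/n)$.

By subadditivity and continuity along decreasing compact sets, we obtain $\Gamma_2\big(\Phi_n(\cD^2)\big)<\gamma$ for large $n$. Thus $(f_n,\psi_n)\in\mathcal A$.
\smallskip

{\sl The lower bound.} Fix $y$ with $|y-1/8|\le1/32$, and $\omega\in Z$. For $|\xi-1/2|\le3/8$, put $z=\omega(1+\eps-\eps/\xi)$. Then $1/\xi$ lies in the disk with diameter $[8/7,8]$. So $|z-\omega|\le7\eps$ and, for large $n$, $|z|\le1-\eps/8$. Moreover, uniformly in $\omega$ and $\xi$:
\[
f_n(z)=f(\omega)+\xi/4+{\rm o}(1).
\]
As $|4(y-f(\omega))-1/2|\le1/4$, Rouch\'e's theorem gives such a point $z=z_\omega$ with $f_n(z_\omega)=y$.

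Put $x_\omega=z_\omega/2$, so that $|x_\omega-x_{\omega'}|\ge|\omega-\omega'|/4$. The product of the distances from $\omega$ to all the other $2n$-th roots of unity is $2n$, and each factor is at most $2$. Hence:
\[
\prod_{\omega'\in Z\setminus\{\omega\}}|x_\omega-x_{\omega'}|\ge2n\,8^{-n}.
\]
Let $g$ be a polynomial of degree $<n$ in each of its two variables. We have $g(x_\omega,y)=(C_{\Phi_n}g)(z_\omega,0)$. Lagrange interpolation at the $n$ nodes $x_\omega$ therefore gives:
\[
\sup_{|x|\le1}|g(x,y)|\le16^n\max_{\omega\in Z}|g(x_\omega,y)|\le16^n\,(8/\eps)^{1/2}\,\|C_{\Phi_n}g\|_2.
\]
This holds on the disk $|y-1/8|\le1/32$. Passing to the disk $|y-1/8|\le9/8$, which contains $\cD$, costs a factor at most $36^n$. Thus $\|g\|_2\le576^n\,(8n^7)^{1/2}\,\|C_{\Phi_n}g\|_2$ on a space of dimension $n^2$, and $a_{n^2}(C_{\Phi_n})>600^{-n}$ for large $n$.
\end{proof}

\noindent{\bf Remark.} Our constructions give no boundary regularity. We do not know whether $\beta_d(C_\Phi)$ always exists when $\|\Phi\|_\infty<1$ and $\Phi$ is continuous on $\cD^d$.

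\end{document}
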